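\documentclass[tightenlines,twocolumn,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Cooper pairing and confinement in Polyakov-loop extended chiral models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polyakov-loop extended models disagree about cold, dense two-flavor matter. The Polyakov-quark-meson (PQM) model gives a confined phase, while the chiral matrix ($\chi M$) model gives a deconfined one. We show analytically that Cooper pairing removes this difference. In the mean-field approximation with a Hermitian background field, any attractive diquark coupling makes the Polyakov loop vanish exponentially as $T\to0$, although one color remains gapless. This holds at the global minimum, for every confining gluonic potential whose depth scales as a power of $T$. The pressure then separates into a quark part and a pure-glue part to all orders in $T$. A gap alone is not sufficient: in the $\chi M$ model, the loop in both unpaired and color-flavor locked matter has a nonzero limit given by a cubic equation. We solve both models at weak pairing and find that $T_c$ exceeds its BCS value by a factor of up to $3\sqrt3$. Finally, at large isospin chemical potential the deconfinement line lies inside the pion-condensed phase in both models and has the same asymptotic form.
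\end{abstract}

\maketitle

\section{Introduction}

The cold, dense region of the QCD phase diagram is understood only at asymptotically large chemical potential, where quarks form a color superconductor~\cite{review}. At intermediate densities, a quark Fermi sea may coexist with confinement~\cite{quarkyonic}. Lattice simulations cannot test this because of the sign problem. The question is therefore often studied in chiral models coupled to a temporal gauge field~\cite{fuku,SPW}, in which a vanishing Polyakov loop $\Phi$ is taken to signal confinement. We use the word in this sense.

Folkestad and Andersen~\cite{FA} compared the two-flavor Polyakov-quark-meson (PQM) model with the chiral matrix ($\chi M$) model of Pisarski and Skokov~\cite{PS}. Their numerical phase diagrams differ at low $T$ and large quark chemical potential $\mu$, where the PQM model is confined and the $\chi M$ model is not. They also differ at finite isospin chemical potential $\mu_I$, where the deconfinement line enters the pion-condensed phase only in the PQM model. Mari Surkau and Reinosa~\cite{MR1,MR2} have since analyzed the limit $T\to0$ for general gluonic potentials. They found that the limit of $\Phi$ above the quark threshold depends on how the potential scales relative to the $T^2$ term of the Fermi sea. Color superconductivity is not included in these works.

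Pairing has been studied numerically for particular gluonic potentials~\cite{RRW,Ciminale,Abuki,Dumm,Blanquier}. It was seen that the background field raises the critical temperature~\cite{Ciminale,Abuki} and that the two-flavor superconducting (2SC) condensate lowers the loop~\cite{Blanquier}. With two colors, the condensate is a color singlet and gaps every quark, and the loop is then exponentially suppressed~\cite{BFH,KKS}. With three colors, that argument does not apply, since the condensate is colored and one third of the quarks are gapless. It is known, however, that the unbroken $SU(2)$ subgroup of the 2SC phase is not screened~\cite{Rischke2,RSS}. We build on this observation.

In this paper, we show that pairing makes the low-temperature limit independent of the gluonic potential. The reason is that the confining Wilson line of $SU(3)$ has one eigenvalue equal to unity. It therefore lies in the unbroken $SU(2)$, where it affects neither the condensate nor the gapless quarks. A determinant inequality turns this into a bound on the global minimum. We also determine which fully gapped phases confine, describe the passage from unpaired to paired matter, and show that the difference at finite $\mu_I$ disappears when $\mu_I$ is large.

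Sections~\ref{sec:loop}--\ref{sec:quark} define the models. In Sec.~\ref{sec:min}, we derive two inequalities for the effective potential. Section~\ref{sec:thermo} contains the main result, Eqs.~(\ref{main})--(\ref{rate}), and the phase diagrams. We summarize in Sec.~\ref{sec:sum}. Technical steps are collected in three appendices.

\section{Center symmetry and the Polyakov loop}
\label{sec:loop}

For a constant background field, we write $\theta=g_{\rm YM}\beta A_4$, $L=e^{i\theta}$, and $\Phi=\frac13\tr L$, where $\beta=1/T$. The matrix $\theta$ is Hermitian and traceless, so that $\bar\Phi=\Phi^*$. We let it vary over the ball $\tr\theta^2\le8\pi^2/3$, which contains a logarithm of every $SU(3)$ matrix. In its eigenbasis,
\begin{equation}
\theta=\frac{2\pi}{3}\,{\rm diag}(q+r,-q+r,-2r)\;.
\end{equation}
For $r=0$, we use the notation
\begin{equation}
\vartheta=\frac{2\pi q}{3}\;,\quad c=\cos\vartheta\;,\quad \Phi=\frac{1+2c}{3}\;.
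\end{equation}
If $\Phi=0$, the characteristic polynomial of $L$ is $z^3-1$. Every center-symmetric Wilson line is thus conjugate to $e^{i\theta_c}$, where
\begin{equation}
\theta_c=\frac{2\pi}{3}\,{\rm diag}(1,-1,0)\;.
\end{equation}

\section{Gluonic sector}
\label{sec:glue}

We call a gluonic potential $\U(\theta,T)$ confining if, at low temperature,
\begin{equation}
W(\theta)\equiv\U(\theta,T)-\U(\theta_c,T)\ge u(T)|\Phi|^2\;,
\label{conf}
\end{equation}
where $u(T)$ is bounded below by a positive constant times some power of $T$. This is the only property of $\U$ needed for the main result. In Appendix~\ref{app:glue}, we verify it for the two potentials of Ref.~\cite{FA}.

\subsection{PQM model}

The PQM potential is~\cite{RRW}
\begin{align}
\frac{\U}{T^4}&=b\ln\left[1-6|\Phi|^2+8\Re\Phi^3-3|\Phi|^4\right]\nonumber\\
&\quad-\frac a2|\Phi|^2\;,
\end{align}
where $a=3.51-2.47\,T_0/T+15.2\,(T_0/T)^2$, $b=b_1(T_0/T)^3$, $b_1=-1.75$, and $T_0=208$ MeV. It satisfies Eq.~(\ref{conf}) with $u=\frac12(9|b|-a)T^4$, which is of order $T$.

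\subsection{Chiral matrix model}

Up to a term independent of $\theta$, the $\chi M$ potential is~\cite{PS}
\begin{equation}
\U=-\frac{4\pi^2}{3}T^2T_d^2\left[\frac{c_1}{5}\V_1+\tilde c_2\V_2\right]\;,
\label{chim}
\end{equation}
where $\tilde c_2=c_2-T^2/T_d^2$, $c_1=0.315$, $c_2=0.830$, and $T_d=270$ MeV. The function $\V_k$ is the sum of $y^k(1-y)^k$ over the three eigenvalue differences $y=|\theta_i-\theta_j|/2\pi$, taken modulo one. For $\tilde c_2\ge0$, Eq.~(\ref{conf}) holds with $u=\frac35c_1T_d^2T^2$. For $r=0$ and $0<q<\frac32$,
\begin{equation}
\frac{\partial\U}{\partial q}=-\frac{16\pi^2}{9}T^2T_d^2(1-q)\left[\frac{c_1}{5}+\tilde c_2q\Big(1-\frac{2q}{3}\Big)\right].
\label{dUq}
\end{equation}

\section{Quark sector}
\label{sec:quark}

\subsection{Quark-meson model with pairing}

Let $\Delta$ be the constituent quark mass and $\U_{\rm vac}(\Delta)$ the renormalized vacuum potential of Ref.~\cite{FA}. It is unbounded below at large fields, so we restrict $\Delta$ to a fixed interval $[0,\Delta_{\max}]$. We omit the phenomenological current-mass term, as was done for the phase diagrams of Ref.~\cite{FA}.

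We add an attraction of strength $G>0$ in the scalar, color-antitriplet diquark channel. It acts at momenta $p<\Lambda$, and we take $0<\mu<\Lambda$. The values of $G$ and $\Lambda$ are otherwise arbitrary. Pairing in this channel is generated by gluon exchange~\cite{review}, and also by meson exchange in the quark-meson model itself~\cite{STW}.

The mean fields are $X=(\Delta,{\bf D})$, where ${\bf D}\in\mathbb C^3$ is the diquark field and $D=|{\bf D}|$. In the Nambu-Gorkov basis, the quark Hamiltonian and the color generator are the Hermitian matrices
\begin{equation}
h=\begin{pmatrix}h_0-\mu&\hat D\\ \hat D^\dagger&h_0+\mu\end{pmatrix},\quad
Q=\begin{pmatrix}\theta&0\\0&-\theta^T\end{pmatrix},
\end{equation}
where $h_0=\bm\alpha\cdot{\bf p}+\gamma^0\Delta$ and $\hat D_{ij}=\gamma^0\gamma^5\tau_2\,\epsilon_{ijk}D_k\Theta(\Lambda-p)$. The effective potential is $\Omega=\Omega_m+\U$, with
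\begin{align}
&\Omega_m(X,\theta)=\U_{\rm vac}+\frac{D^2}{4G}\nonumber\\
&\quad+\int_p\left[12\omega-\frac T2\ln\det2\cosh\frac{\beta h-iQ}{2}\right].
\label{Om}
\end{align}
Here $\omega=\sqrt{p^2+\Delta^2}$ and $\int_p=\int d^3p/(2\pi)^3$. For $D=0$, this is the potential of Ref.~\cite{FA}. We do not assume that ${\bf D}$ is an eigenvector of $\theta$.

If ${\bf D}=(0,0,D)$ and $\theta=\vartheta\,{\rm diag}(1,-1,0)$, then $\theta\hat D+\hat D\theta^T=0$ and $Q$ commutes with $h$. We call such configurations aligned. The red and green quasiparticles have $Q=\pm\vartheta$ and energies
\begin{equation}
E_\pm=\sqrt{(\omega\pm\mu)^2+D^2\Theta(\Lambda-p)}\;,
\end{equation}
while the blue quarks are unpaired and have $Q=0$. The potential is then real and reads
\begin{align}
\Omega_m&=\U_{\rm vac}+\frac{D^2}{4G}+\int_p\Big\{12\omega\nonumber\\
&\quad-4T\sum_\pm\ln\left[2\cosh\beta E_\pm+2c\right]\nonumber\\
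&\quad-4T\sum_\pm\ln2\cosh\frac{\beta(\omega\pm\mu)}{2}\Big\}\;.
\label{aligned}
\end{align}

\subsection{Ground state}
\label{sec:ground}

As $T\to0$, $\Omega_m(X,0)$ converges uniformly to a continuous function $\Omega_0(X)$. We call the global minima of $\Omega_0$ ground states. They form a compact set, since the quark loop grows only linearly with $D$. The red and green quasiparticles have the gap
\begin{equation}
E_g=\min\Big\{\sqrt{(\Delta-\mu)_+^2+D^2},\ \sqrt{\Lambda^2+\Delta^2}-\mu\Big\}\;,
\end{equation}
where $z_+=\max(z,0)$. It vanishes only if $D=0$ and $\Delta\le\mu$.

No ground state has $D=0$ and $\Delta<\mu$, because
\begin{equation}
\frac{\partial\Omega_0}{\partial D^2}=\frac1{4G}-2\int_{p<\Lambda}\left(\frac1{E_+}+\frac1{E_-}\right)
\label{cooper}
\end{equation}
then tends to $-\infty$ as $D\to0$. This is the Cooper instability. Moreover, $\Omega_0=\U_{\rm vac}-12\int_p(\mu-\omega)_+$ for $D=0$, and the last term has zero slope at $\Delta=\mu$. A ground state with $D=0$ and $\Delta=\mu$ thus requires $\U_{\rm vac}'(\mu)=0$ or $\mu=\Delta_{\max}$. We exclude these finitely many threshold values of $\mu$. By compactness, the minimum $E_*$ of $E_g$ over all ground states is then positive.

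\section{Minimizing $\Omega$}
\label{sec:min}

At $\mu\ne0$, the potential is in general complex. Following Ref.~\cite{FA}, we minimize $\Re\Omega$. The complex saddle-point prescription is discussed in Sec.~\ref{sec:phase}.

We first show that a background field never lowers the quark potential,
\begin{equation}
\delta\Omega(X,\theta)\equiv\Re\Omega_m(X,\theta)-\Omega_m(X,0)\ge0\;.
\label{dia}
\end{equation}
For any matrix $M$, the determinant of $2\cosh(M/2)$ is the trace of $\exp(a^\dagger Ma-\frac12\tr M)$ over a fermionic Fock space. It is therefore enough to use the standard inequality $|{\rm Tr}\,e^{A+iB}|\le{\rm Tr}\,e^A$ for Hermitian $A$ and $B$. To obtain it, we apply H\"older's inequality for Schatten norms,
\begin{equation}
\big|{\rm Tr}\,(e^{A/n}e^{iB/n})^n\big|\le\big\|e^{A/n}e^{iB/n}\big\|_n^n={\rm Tr}\,e^A\;,
\end{equation}
and let $n\to\infty$. This proves Eq.~(\ref{dia}) at each momentum, whether or not $Q$ commutes with $h$.

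Let $(X_*,\theta_*)$ be a global minimum of $\Re\Omega$. Let $X_T$ be a global minimum of $\Omega_m(X,0)$ at the same temperature, i.e.\ a solution of the model without the Polyakov loop. Comparing $(X_*,\theta_*)$ with $(X_T,\theta)$, we obtain for every $\theta$
\begin{align}
&\left[\Omega_m(X_*,0)-\Omega_m(X_T,0)\right]+\delta\Omega(X_*,\theta_*)+W(\theta_*)\nonumber\\
&\qquad\le\delta\Omega(X_T,\theta)+W(\theta)\;.
\label{master}
\end{align}
Each of the three terms on the left is nonnegative. This follows from the definition of $X_T$ and from Eqs.~(\ref{dia}) and (\ref{conf}), respectively.

\section{Thermodynamics}
\label{sec:thermo}

\subsection{Polyakov loop and pressure}
\label{sec:main}

Since $\Omega_m(X,0)$ is color invariant, we can choose $X_T$ with ${\bf D}=(0,0,D)$. The configuration $(X_T,\theta_c)$ is then aligned. The blue quarks cancel in $\delta\Omega$, and Eq.~(\ref{aligned}) gives
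\begin{align}
\delta\Omega(X_T,\theta_c)&=4T\int_p\sum_\pm\ln\frac{(1+e^{-\beta E_\pm})^3}{1+e^{-3\beta E_\pm}}\nonumber\\
&\le12T\int_p\sum_\pm e^{-\beta E_\pm}\equiv{\cal B}(T)\;,
\end{align}
where the energies are evaluated at $X_T$. We now set $\theta=\theta_c$ in Eq.~(\ref{master}). Its left-hand side equals $P_m+P_g-P$, where $P=-\Re\Omega(X_*,\theta_*)$ is the pressure, $P_m=-\Omega_m(X_T,0)$, and $P_g=-\U(\theta_c,T)$. Hence
\begin{gather}
|\Phi|^2\le{\cal B}(T)/u(T)\;,\label{main}\\
0\le P_m+P_g-P\le{\cal B}(T)\;.\label{press}
\end{gather}
These bounds hold at every temperature where Eq.~(\ref{conf}) holds with $u>0$. The comparison state has a real potential, so they also hold under the constraint ${\rm Im}\,\Omega=0$ of Ref.~\cite{FA}.

As $T\to0$, every limit point of $X_T$ is a ground state. For any $\eta>0$, its gap therefore exceeds $E_*-\eta$ at low $T$, and ${\cal B}=O(e^{-\beta(E_*-\eta)})$. We conclude that
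\begin{equation}
\liminf_{T\to0}\left(-T\ln|\Phi|\right)\ge\tfrac12E_*>0\;.
\label{rate}
\end{equation}
This is our main result. \emph{For every confining gluonic potential, every $G>0$, and every $\mu\in(0,\Lambda)$ apart from the threshold values of Sec.~\ref{sec:ground}, the Polyakov loop at the global minimum vanishes exponentially as $T\to0$. Up to exponentially small terms, the pressure is that of the model without the Polyakov loop plus that of pure glue.}

The precise rate can be found if the minimization is restricted to aligned configurations, which is the usual ansatz. The bounds above apply unchanged, and stationarity with respect to $\Phi$ gives
\begin{equation}
\frac{\partial\U}{\partial\Phi}=6T\int_p\sum_\pm\frac1{\cosh\beta E_\pm+c}\;.
\label{gapPhi}
\end{equation}
Suppose that the ground state is unique up to symmetry, with $\Delta<\mu$ and $E_g=D<\sqrt{\Lambda^2+\Delta^2}-\mu$. By Eq.~(\ref{master}), $X_*$ approaches it. The integral is dominated by momenta near $p_F=\sqrt{\mu^2-\Delta^2}$, where $E_-\simeq D+(\omega-\mu)^2/2D$. The right-hand side of Eq.~(\ref{gapPhi}) becomes $(6\mu p_FT/\pi^2)\sqrt{2\pi DT}\,e^{-D/T}$. To leading order, the left-hand side is $12|b_1|T_0^3T\Phi$ in the PQM model and $12\kappa T_d^2T^2\Phi$ in the $\chi M$ model, where $\kappa=c_1/5+c_2/3$. Thus
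\begin{align}
\Phi_{\rm PQM}&\simeq\frac{\mu p_F\sqrt{2\pi DT}}{2\pi^2|b_1|T_0^3}\,e^{-D/T}\;,\\
\Phi_{\chi M}&\simeq\frac{\mu p_F\sqrt{2\pi DT}}{2\pi^2\kappa T_d^2T}\,e^{-D/T}\;,
\end{align}
with $D$ and $p_F$ evaluated at the minimum. The gluonic potential enters only the prefactor, and $-T\ln\Phi$ tends to the pairing gap in both models.

\subsection{Unpaired and fully gapped matter}
\label{sec:other}

We next apply the same method to other phases. Equations~(\ref{dia}) and (\ref{master}) do not depend on the form of $h$. We assume that the ground state is unique up to symmetry.

For unpaired matter ($D\equiv0$) with $\Delta<\mu$, Eq.~(\ref{I2}) gives
\begin{equation}
\frac{\delta\Omega}{T^2}\to\sigma(\theta)=\frac{\mu p_F}{\pi^2}\sum_j\theta_j^2\;,
\label{sigN}
\end{equation}
where the eigenphases are reduced to $(-\pi,\pi]$.

If instead all eigenvalues $\varepsilon_m$ of $h$ are bounded away from zero, the determinant term in Eq.~(\ref{Om}) has the real part $-\frac14\sum|\Re\lambda|$ up to exponentially small terms. The sum runs over the eigenvalues $\lambda$ of $h-iTQ$. Second-order perturbation theory then gives
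\begin{equation}
\frac{\delta\Omega}{T^2}\to\sigma(\theta)=\frac12\int_p\sum_{\varepsilon_m>0>\varepsilon_n}\frac{|Q_{mn}|^2}{\varepsilon_m-\varepsilon_n}\;.
\label{sigG}
\end{equation}
This quadratic form is the Debye mass term for $A_4$. It vanishes exactly when $Q$ does not mix occupied and empty states, i.e.\ when $\theta$ is an unbroken color generator.

Both limits are uniform in $\theta$ and in $X$ near the ground state. In the $\chi M$ model, $W/T^2$ also has a finite limit $W_0$. Dividing Eq.~(\ref{master}) by $T^2$, we see that every limit point of $\theta_*$ minimizes $\sigma+W_0$.

Consider a fully gapped phase and a $\theta$ for which $\Phi=0$. If $\sigma(\theta)=0$, the minimum of $\sigma+W_0$ is zero, and every minimizer has $\Phi=0$. If $\sigma(\theta)>0$, then $\theta$ is not a minimizer: the rescaling $\theta\to(1-\eta)\theta$ lowers $\sigma$ at first order in $\eta$ and raises $W_0$ only at second order. Thus \emph{a fully gapped phase of the $\chi M$ model has $\Phi\to0$ if and only if some allowed $\theta$ with $\tr e^{i\theta}=0$ is an unbroken color generator.}

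When all eight gluons have the same Debye mass $m_D$, we can write
\begin{equation}
\sigma=xT_d^2\tr\theta^2\;,\qquad x=\frac{m_D^2}{g_{\rm YM}^2T_d^2}\;.
\end{equation}
In Appendix~\ref{app:glue}, we show that the minimum then has $r=0$ and $q\le1$. By Eq.~(\ref{dUq}), it solves the cubic equation
\begin{equation}
x=K(q)\equiv(1-q)\left[\frac{c_1}{5q}+c_2\Big(1-\frac{2q}3\Big)\right].
\label{cubic}
\end{equation}
The function $K$ decreases from $\infty$ to $0$ on $(0,1]$. For each $x>0$, there is a unique root $q_n<1$, and so $\Phi$ has a nonzero limit.

For unpaired matter, $x=\mu p_F/\pi^2T_d^2$. Equation~(\ref{cubic}) is then the analytic form of the cold deconfined phase of Ref.~\cite{FA}, and an instance of the case in Ref.~\cite{MR1} where glue and quarks scale alike. In the color-flavor locked (CFL) phase of three massless flavors, the known weak-pairing Debye mass~\cite{Rischke3} gives
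\begin{equation}
x_{\rm CFL}=\frac{21-8\ln2}{36}\,\frac{\mu^2}{\pi^2T_d^2}\;.
\end{equation}
In the $\chi M$ model, the fully gapped CFL phase is therefore deconfined, while the partly gapless 2SC phase is confined.

In the unpaired PQM model, Eq.~(\ref{master}) gives $|\Phi|^2=O(T)$. The free thermal pressure $\mu p_FT^2$ is then reduced by $T^2\sigma(\theta_c)$ to $\frac19\mu p_FT^2$. In the 2SC phase, Eq.~(\ref{press}) leaves the full blue-quark term $\frac13\mu p_FT^2$. At equal $\mu p_F$, pairing thus triples the thermal pressure of the PQM model, even though it gaps two thirds of the quarks.

\subsection{Phase diagram}
\label{sec:phase}

We now examine how the unpaired and 2SC phases are connected. In this subsection, we use aligned configurations and keep $\Delta<\mu$ fixed.

The quark potential~(\ref{aligned}) decreases with $c$, and $\U$ is smallest at $c=-\frac12$. The minimum therefore has $c\ge-\frac12$. In Appendix~\ref{app:convex}, we show that in this range $\Omega$ is strictly convex in the variables $D^2$ and $v=\ln(2-c)$. This holds for $T\le180$ MeV in the PQM model and for $T\le245$ MeV in the $\chi M$ model. The minimum is then unique and depends continuously on $T$ and $\mu$. At fixed $\Delta$, neither pairing nor the return to confinement is a first-order transition, for any $G$.

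The solution becomes explicit at weak pairing. Let $D_0$ be the gap at $T=0$, and take $G\to0$ at fixed $T/D_0$. We subtract the zero-temperature gap equation from $\partial\Omega/\partial D^2=0$. Only momenta near the Fermi surface contribute to the difference, and with $\epsilon=\sqrt{z^2+D^2/T^2}$ we find
\begin{equation}
\ln\frac{D_0}{D}=\int_0^\infty\frac{dz}{\epsilon}\left[1-\frac{\sinh\epsilon}{\cosh\epsilon+\cos\vartheta}\right].
\label{bcs}
\end{equation}
In the PQM model, $\U/T^2$ is of order $1/T$, which forces $q\to1$. In the $\chi M$ model, Eqs.~(\ref{dUq}) and (\ref{gapPhi}) give
\begin{equation}
K(q)=xY\;,\quad Y=\frac{\sin\vartheta}{\vartheta}\int_0^\infty\frac{dz}{\cosh\epsilon+\cos\vartheta}\;,
\label{yos}
\end{equation}
where $x=\mu p_F/\pi^2T_d^2$. By Eq.~(\ref{I1}), $Y=1$ for $D=0$ and $Y<1$ for $D>0$. The loop thus has the value given by Eq.~(\ref{cubic}) above $T_c$, is smaller at all $T<T_c$, and vanishes as $T/D_0\to0$.

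Letting $D\to0$ in Eq.~(\ref{bcs}) and using Eq.~(\ref{I3}), we obtain
\begin{equation}
\frac{T_c}{D_0}=\frac{e^{\gamma_E}}{\pi}\,e^{J(q_n)}\;,
\end{equation}
where $e^{\gamma_E}/\pi$ is the BCS ratio and
\begin{equation}
J(q)=\psi(\tfrac12)-\tfrac12\psi(\tfrac12+\tfrac q3)-\tfrac12\psi(\tfrac12-\tfrac q3)\;.
\end{equation}
Here $\psi$ is the digamma function. In the PQM model, $q_n$ is replaced by one and $e^J=3\sqrt3$, so that $T_c\approx2.95D_0$. In the $\chi M$ model, $e^J$ falls from $3\sqrt3$ to one as the density grows. For example, $\sqrt{\mu p_F}\approx300$ MeV gives $q_n=\frac34$, $\Phi=\frac13$, and $e^J=2$. At $\sqrt{\mu p_F}\approx494$ MeV, we have $q_n=\frac12$, $\Phi=\frac23$, and $e^J=3\sqrt3/4$.

The solution of Eqs.~(\ref{bcs}) and (\ref{yos}) also persists in the saddle-point prescription, where $r=iR$~\cite{NOP}. A nonzero $R$ shifts the chemical potential by $-2\pi RT/3$ for the paired quarks and by $4\pi RT/3$ for the blue quarks. In the unpaired part of $\Omega_m$, the terms linear in $R$ cancel up to order $T^3$. The pairing part changes by a relative amount of order $(T/\mu)\ln(\Lambda/D_0)$, which tends to zero. The limit of $\Omega/T^2$ is therefore even in $R$, with the quadratic term
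\begin{equation}
-\frac{8\pi^2}3T_d^2R^2\left[x+\frac{c_1}5-c_2\Big(1-2q+\frac{2q^2}3\Big)\right].
\end{equation}
The bracket is positive, since $x\ge K(q)>c_2(1-2q+2q^2/3)$. Together with Appendix~\ref{app:convex}, this shows that the stationary point is nondegenerate. For fixed $T/D_0$ and $T\ne T_c$, the implicit function theorem then gives a complex saddle point that converges to our solution as $G\to0$.

This last statement does not cover $T\to0$ at fixed $G$, where the color charge of the 2SC state acts as a source for $R$. That charge can be removed by giving the blue quarks their own chemical potential~\cite{Dumm}. With ${\bf D}$ held along the third axis, the derivation of Eqs.~(\ref{main}) and (\ref{press}) is unchanged. Since $\partial\Omega/\partial r$ at $r=0$ is proportional to the color density, a neutral aligned solution is stationary in both prescriptions.

\subsection{Pion condensation}

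We finally set $\mu=D=0$ and consider the models of Ref.~\cite{FA} at finite $\mu_I$, with $r=0$ and a charged pion condensate $\rho$. All three colors have the energies $E_\pm=[(\omega\pm\mu_I)^2+\rho^2]^{1/2}$, and Eq.~(\ref{gapPhi}) holds with these energies. For $\rho>0$ and fixed $\mu_I$, the loop vanishes as $T\to0$.

In Appendix~\ref{app:int}, we show that for $\mu_I\to\infty$ at bounded fields and temperature,
\begin{align}
&\frac{\pi^2}{3\mu_I^2}\left[\Omega_m+\frac{\mu_I^4}{2\pi^2}\right]\to\frac{\Delta^2}2+\rho^2\left(\ln\frac\rho{\rho_\infty}-\frac12\right)\nonumber\\
&\quad-\frac{4T}3\int_0^\infty d\xi\,\tr\ln\left[1+Le^{-\beta\sqrt{\xi^2+\rho^2}}\right].
\label{isolimit}
\end{align}
The scale $\rho_\infty$ is given by
\begin{equation}
\ln\frac{\rho_\infty^2}{m_q^2}=\frac{4\pi^2f_\pi^2}{3m_q^2}-1-F(m_\pi^2)-m_\pi^2F'(m_\pi^2)\;,
\label{rhoinf}
\end{equation}
where $F(m^2)=2-2\zeta\arctan(1/\zeta)$ and $\zeta=\sqrt{4m_q^2/m^2-1}$. For $m_q=300$ MeV, $m_\pi=140$ MeV, and $f_\pi=93$ MeV, this gives $\rho_\infty\approx330$ MeV. We take the range of the fields to be bounded and to include this value.

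The gluonic potential is independent of $\mu_I$ and drops out of the limit. For $T>0$, the right-hand side of Eq.~(\ref{isolimit}) is minimized only at $\Delta=0$ and $L=1$, where it is the BCS functional. The condensate therefore persists up to $T_\infty=e^{\gamma_E}\rho_\infty/\pi\approx187$ MeV. This agrees with the plateau found numerically without the Polyakov loop~\cite{AAK}. The saturation of $\rho$ is also known~\cite{KSC}.

It follows that $\Phi\to1$ at every fixed $T>0$, so the loop rises at temperatures that tend to zero as $\mu_I$ grows. At these temperatures $\rho\to\rho_\infty$, and the right-hand side of Eq.~(\ref{gapPhi}) is of order $\mu_I^2T^{3/2}e^{-\rho/T}$. To leading order, the left-hand side is a power of $T$ times a function of $\Phi$. This function vanishes at $\Phi=0$, is positive for $0<\Phi<1$, and diverges as $\Phi\to1$. Taking logarithms, we find that $\Phi\to0$ for $T<(1-\eta)T_{\rm dec}$ and $\Phi\to1$ for $(1+\eta)T_{\rm dec}<T<T_\infty$, where $\eta>0$ is arbitrary and
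\begin{equation}
T_{\rm dec}=\frac{\rho_\infty}{2\ln(\mu_I/\rho_\infty)}\;.
\label{Tdec}
\end{equation}
This holds in both models. The coincidence of the deconfinement and condensation lines found for the $\chi M$ model in Ref.~\cite{FA} is thus limited to a finite range of $\mu_I$. Equation~(\ref{Tdec}) is an asymptotic property of the models. The corresponding regime of QCD is discussed in Ref.~\cite{CS}.

\section{Summary}
\label{sec:sum}

Without pairing, the Polyakov loop of cold, dense two-flavor matter depends on the choice of gluonic potential. We have shown that an arbitrarily weak diquark attraction removes this dependence. The loop vanishes exponentially, and the quark and gluon pressures separate to all orders in $T$. The deconfined phase of the $\chi M$ model therefore does not extend to $T=0$. The mechanism requires unbroken color generators, and it fails in the CFL phase. At large $\mu_I$, the two models have the same asymptotic deconfinement line, which lies inside the pion-condensed phase.

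These results concern homogeneous mean fields. For the complex saddle-point prescription, we have treated only weak pairing and color-neutral aligned states. The gluonic potentials also omit the back-reaction of the condensate on the gluons, such as their Meissner masses. Our main result applies to an improved potential as long as it satisfies Eq.~(\ref{conf}).

\appendix

\section{Bounds on the gluonic potentials}
\label{app:glue}

In the PQM potential, the argument of the logarithm is at most $(1-|\Phi|)^3(1+3|\Phi|)$. Since $(1-z)(1+3z)\le\frac43$,
\begin{align}
-\ln\left[(1-|\Phi|)^3(1+3|\Phi|)\right]&=\int_0^{|\Phi|}\frac{12z\,dz}{(1-z)(1+3z)}\nonumber\\
&\ge\tfrac92|\Phi|^2\;.
\end{align}
This gives $u=\frac12(9|b|-a)T^4$.

For the $\chi M$ potential, let the eigenvalues of $L$ divide the unit circle into the fractions $y_1$, $y_2$, and $y_3$. We define $s=y_1+y_2$ and $S=y_1^2+y_2^2+s^2$. Then
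\begin{align}
\V_1&=2s-S=\tfrac23-\sum_i(y_i-\tfrac13)^2\;,\\
\V_2&=S+\tfrac12S^2-3sS+2s^3\;.
\end{align}
At fixed $S$, both functions increase with $s$, because $\partial_s\V_2=6y_1y_2\ge0$. The largest value of $s$ is reached at $y_1=y_2$, which is the line $r=0$ with $S=\frac23q^2$.

By a center transformation, we can take $y_3$ to be the largest fraction. Then $S\le2s^2\le\frac89$, so the corresponding point on the line $r=0$ has $q<\frac32$. On this part of the line, $d\V_2/dq=\frac43q(1-q)(1-\frac23q)$. Hence $\V_2$ is largest at $\theta_c$. We next write the eigenphases as $\theta_j=(\theta_c)_j+\eta_j$ with $\sum\eta_j=0$. Then
\begin{equation}
|\Phi|^2\le\frac13\sum_j\eta_j^2=\frac{4\pi^2}9\Big(\frac23-\V_1\Big)\;.
\end{equation}
Inserting these bounds into Eq.~(\ref{chim}) gives $u=\frac35c_1T_d^2T^2$.

Finally, consider a minimum of $xT_d^2\sum\theta_j^2+W_0$. Comparison with $\theta_c$ shows that $\sum\theta_j^2\le8\pi^2/9$. The reduced phases in Eq.~(\ref{sigN}) then sum to zero, since a sum of $\pm2\pi$ would imply $\sum\theta_j^2\ge4\pi^2/3$. Thus $\sum\theta_j^2=4\pi^2S/3$ and $S\le\frac23$. At fixed $S$, the function $W_0$ decreases strictly with $s$. The minimum therefore has $r=0$ and $q\le1$.

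\section{Convexity}
\label{app:convex}

Let $w=\beta^2E_\pm^2$, which is an affine function of $D^2$, and let $A(w)=\ln(2+\cosh\sqrt w)$. With $z=\sqrt w$, the condition $A''<0$ is equivalent to
\begin{equation}
z(1+2\cosh z)<\sinh z\,(2+\cosh z)\;.
\end{equation}
The linear terms agree. For $k\ge1$, the coefficients of $z^{2k+1}/(2k+1)!$ are $2+4k$ on the left and $2+4^k$ on the right. The inequality thus holds for all $z>0$. We now write
\begin{equation}
-\ln(\cosh\sqrt w+c)=-A(w)-\ln\left[1-e^{v-A(w)}\right].
\end{equation}
The first term is strictly convex in $w$. The second is an increasing convex function of the convex function $v-A(w)$, and so it is jointly convex. It remains to show that $\U$ is strictly convex in $v$, i.e.\ that $(2-c)\,\partial\U/\partial c$ has a positive derivative with respect to $c$.

In the PQM model, this derivative is $2T^4$ times
\begin{align}
&3|b|\frac{1+c^2}{(1-c^2)^2}-\frac a9(3-4c)\nonumber\\
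&\qquad\ge\frac{|b|}9\left[81c^2+4kc+27-3k\right],
\end{align}
where now $k=a/|b|$. The bracket has a negative discriminant for $0<k\le7.9$. The ratio $k$ increases with $T$ and is about $7.81$ at $T=0.87T_0>180$ MeV.

In the $\chi M$ model with $\tilde c_2\ge0$, we set $\vartheta_c=2\pi/3$. By Eq.~(\ref{dUq}), $(2-c)\,\partial\U/\partial c$ is a positive multiple of
\begin{equation}
f=\frac{(2-\cos\vartheta)(\vartheta_c-\vartheta)}{\sin\vartheta}
\end{equation}
plus a nonnegative multiple of $\vartheta(\pi-\vartheta)f$. We must show that both functions decrease on $0<\vartheta<\vartheta_c$. We use
\begin{equation}
\frac{\sin\vartheta}{2-\cos\vartheta}\le\min\Big(\vartheta,\frac1{\sqrt3}\Big)<\frac1{\vartheta_c-\vartheta}\;.
\end{equation}
The second inequality follows by using the first entry for $\vartheta\le0.4$ and the second entry otherwise. The numerator of $f$ is therefore decreasing.

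On $(0,\pi/2)$, both $1/\sin\vartheta$ and $\vartheta(\pi-\vartheta)/\sin\vartheta$ decrease. For the latter, this follows from
\begin{equation}
\frac{\sin\vartheta}{\vartheta(\pi-\vartheta)}=\frac4{\pi^2}\prod_{n\ge1}\left[1-\frac{(\pi-2\vartheta)^2}{(2n+1)^2\pi^2}\right].
\end{equation}
On $[\pi/2,\vartheta_c)$, we have $(\ln f)'\le2/\sqrt3-6/\pi<0$, and $\vartheta(\pi-\vartheta)$ also decreases. This completes the proof.

\section{Integrals}
\label{app:int}

Near the Fermi surface, $\int_p\to(\mu p_F/2\pi^2)\int d\xi$, where $\xi=\omega-\mu$. For $|\vartheta|<\pi$, we need
\begin{gather}
\int_0^\infty\frac{dz}{\cosh z+\cos\vartheta}=\frac{\vartheta}{\sin\vartheta}\;,\label{I1}\\
\int_{-\infty}^\infty dz\,\ln\frac{\cosh z+1}{\cosh z+\cos\vartheta}=\vartheta^2\;.\label{I2}
\end{gather}
The second follows from the first by integration in $\vartheta$. We also use the Matsubara sum
\begin{align}
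H(z,\vartheta)&\equiv\frac{\sinh z}{z(\cosh z+\cos\vartheta)}\nonumber\\
&=\sum_{n\in\mathbb Z}\frac2{z^2+[(2n+1)\pi+\vartheta]^2}\;.
\end{align}
Pairing the terms $n$ and $-n-1$ and integrating gives
\begin{align}
&\int_0^\infty dz\left[H(z,\vartheta)-H(z,0)\right]\nonumber\\
&\quad=\sum_{n\ge0}\left[\frac{n+\frac12}{(n+\frac12)^2-q^2/9}-\frac1{n+\frac12}\right]=J(q)\;.
\label{I3}
\end{align}

We finally derive Eq.~(\ref{isolimit}). Let $M^2=\Delta^2+\rho^2$ and $E=\sqrt{p^2+M^2}$. In terms of Eq.~(\ref{rhoinf}), the $\mu_I$-dependent part of the renormalized zero-temperature potential of Refs.~\cite{FA,AAK} is
\begin{equation}
\frac{3\mu_I^2\rho^2}{2\pi^2}\left[\ln\frac{M^2}{\rho_\infty^2}-1\right]+V_{\rm fin}\;,
\label{isovac}
\end{equation}
where $V_{\rm fin}=-6\int_p[E_++E_--2E-\mu_I^2\rho^2/E^3]$. Its derivative is
\begin{equation}
\frac{\partial V_{\rm fin}}{\partial\rho^2}=-3\int_p\Big[\sum_\pm\frac1{E_\pm}-\frac2E-\frac{2\mu_I^2}{E^3}+\frac{3\mu_I^2\rho^2}{E^5}\Big].
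\end{equation}
We integrate with the measure $p^2dp$ up to $p_{\max}\gg\mu_I$. The first two terms together give $\mu_I^2[2\ln(2p_{\max}/\rho)-3]+O(\ln(\mu_I/\rho))$. The third gives $-2\mu_I^2[\ln(2p_{\max}/M)-1]$, and the fourth gives $\mu_I^2\rho^2/M^2$. The cutoff cancels, and the leading term is
\begin{equation}
\frac{\partial V_{\rm fin}}{\partial\rho^2}\simeq\frac{3\mu_I^2}{2\pi^2}\frac{\partial}{\partial\rho^2}\left[\rho^2\ln\frac{\rho^2}{M^2}\right].
\end{equation}
The remainder is integrable at $\rho=0$, where
\begin{align}
V_{\rm fin}&=-12\int_p(\mu_I-\omega)_+\nonumber\\
&=-\frac{\mu_I^4}{2\pi^2}+\frac{3\mu_I^2\Delta^2}{2\pi^2}+O(\ln\mu_I)\;.
\end{align}
Integrating in $\rho^2$ and inserting the result into Eq.~(\ref{isovac}) gives the first line of Eq.~(\ref{isolimit}). The thermal part is $-4T\int_p\sum_\pm\tr\ln(1+Le^{-\beta E_\pm})$. Only $E_-$ contributes at order $\mu_I^2$, and the replacement $\int_p\to(\mu_I^2/\pi^2)\int_0^\infty d\xi$ gives the second line.

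\end{document}
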